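# Christoffel functions on convex bodies: a short proof in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prymak showed that the Christoffel function of a planar convex body is determined, up to absolute constants, by inscribed ellipses and also by circumscribed parallelograms. We give a short proof with no case distinctions and no analysis of the boundary. After choosing coordinates by maximizing a determinant, we take the bounding box of the body and an ellipsoid whose foci are the given point and a centre of the body. The argument works in every dimension, so it also proves the extension that Prymak conjectured.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a convex body, that is, a compact convex set with non-empty interior. Let $\Pi_n$ be the space of real polynomials of total degree at most $n$. The Christoffel function of $D$ is
$$
\lambda_n(x,D)=\min\Big\{\int_D p^2:\ p\in\Pi_n,\ p(x)=1\Big\}.
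$$
Let $B$ be the closed Euclidean unit ball and $S=[0,1]^d$. For $y\in\operatorname{int}D$, following [P21], put
$$
\begin{aligned}
L(y,D)&=\sup\Big\{|\det T|\,\big(1-|T^{-1}y|\big)^{1/2}:\ y\in TB\subset D\Big\},\\
U(y,D)&=\inf\Big\{|\det T|\prod_{i=1}^d (T^{-1}y)_i^{1/2}:\ y\in T(\tfrac12S),\ D\subset TS\Big\},
\end{aligned}
$$
where $T$ runs over the invertible affine maps. The constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on $d$.

**Theorem 1.** *For every convex body $D\subset\mathbb R^d$ and every $y\in\operatorname{int}D$,*
$$
U(y,D)\le \sqrt2\,\big(d(d+1)\big)^{d/2}\,L(y,D).
$$
*In particular, $U\le 6\sqrt2\,L$ in the plane.*

**Theorem 2.** *Let $D\subset\mathbb R^d$ be a convex body with $-D\subset dD$; this holds, for example, if $B\subset D\subset dB$. For $n\ge1$ and $x\in D$, let $\tau_n(x)=tx$, where $t$ is the largest number in $[0,1]$ such that $tx\in(1-2^{-4}n^{-2})D$. Then*
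$$
\lambda_n(x,D)\approx n^{-d}L(\tau_n(x),D)\approx n^{-d}U(\tau_n(x),D).
$$

Every convex body has a translate satisfying $-D\subset dD$, as we recall in Section 2.

### Previous results

Kroó [K] introduced the method of estimating $\lambda_n$ by comparison with simpler domains. Circumscribed parallelotopes were used for upper bounds in [DiP, P17], and inscribed ellipses for lower bounds in [PU].

Prymak [P21, Theorems 2.1 and 3.1] proved Theorem 1 for $d=2$ with an unspecified constant, and Theorem 2 for $d=2$ under the hypothesis $B\subset D\subset 2B$. He conjectured that both results extend to all dimensions [P21, Remark 3.8]. I know of no other proof of the planar theorems and of no earlier proof for $d\ge3$.

Two later works are related. Dai and Prymak [DaP] proved that every convex body has optimal polynomial meshes, reusing the planar parabola construction of [P21]. Huang [H] obtained exact asymptotics of $\lambda_n$ for centrally symmetric bodies, uniformly on compact subsets of the interior.

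### What is new

The proof of the geometric theorem in [P21] puts $D$ in John's position, represents the boundary locally as a graph with controlled slopes, studies an extremal parabola, and then treats three cases. The passage to $\lambda_n$ requires two further arguments, which keep the point away from the boundaries of a near-extremal ellipse and a near-extremal parallelogram. It also quotes three analytic estimates from earlier papers.

Here the geometry consists of maximizing a determinant and completing a square. The new ingredient is an explicit inscribed ellipsoid with foci $0$ and $y$. This ellipsoid and one box prove both theorems, in all dimensions, and neither needs to be adjusted near the boundary.

Beyond elementary convexity and linear algebra, the only result used without proof is Markov's inequality [DL, Chapter 4]: a univariate polynomial $g$ of degree at most $n$ satisfies
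$$
\max_{[0,1]}|g'|\le 2n^2\max_{[0,1]}|g|.
$$
The standard estimates for the ball and the cube, which [P21] quotes, are proved in the Appendix.

Some of the devices are borrowed. Maximizing a determinant is the usual proof of Auerbach's lemma. The function $N$ below is a variant of the weight in the Baran metric of a symmetric body (see [H]). The use of Markov's inequality along a ray follows [P17, Proposition 1.4].

## 2. Proof of Theorem 1

An invertible affine map $T$, applied to both the body and the point, multiplies each of $L$, $U$ and $\lambda_n$ by $|\det T|$. We are therefore free to choose the origin and the coordinates.

**The origin.** It is classical that we may assume $-D\subset dD$. Indeed, take a simplex of maximal volume in $D$, with vertices $v_0,\dots,v_d$, and translate so that $\sum v_i=0$. By maximality, the barycentric coordinates $\beta_i$ of any $z\in D$ are at most $1$. Hence $-z/d=\sum_i\frac{1-\beta_i}{d}v_i$ is a convex combination of the $v_i$ and lies in $D$.

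Define the support function and the width of $D$ by
$$
h(u)=\max_{z\in D}z\cdot u,\qquad w(u)=h(u)+h(-u)\qquad(u\in\mathbb R^d).
$$
The inclusion $-D\subset dD$ implies $0\in\operatorname{int}D$ and
$$
w(u)\le (d+1)\,h(u). \tag{1}
$$

**The coordinates.** The function
$$
N(u)=\sqrt{\big(h(u)-y\cdot u\big)\,w(u)}
$$
is continuous, positively homogeneous of degree one, and positive for $u\neq0$. So $K=\{u:N(u)\le1\}$ is a compact neighbourhood of $0$.

Choose $u^1,\dots,u^d\in K$ maximizing $|\det(u^1,\dots,u^d)|$, and let $G$ be the invertible matrix with these rows. Passing from $(D,y)$ to $(GD,Gy)$ preserves $-D\subset dD$ and replaces $N(u)$ by $N(G^{\mathsf T}u)$. We may thus assume that the maximizing vectors are the standard basis vectors $e_1,\dots,e_d$.

Replacing $e_i$ by any $u\in K$ gives the determinant $u_i$, so $|u_i|\le1$ by maximality. Using homogeneity, we conclude that
$$
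N(e_i)\le 1\quad(1\le i\le d),\qquad |u|^2\le d\,N(u)^2\quad(u\in\mathbb R^d). \tag{2}
$$

**The box.** Define an affine map $P$ by $(Ps)_i=h(e_i)-w(e_i)s_i$. Then $PS=\prod_i[-h(-e_i),h(e_i)]$ contains $D$. The point $\eta=P^{-1}y$ has coordinates $\eta_i=(h(e_i)-y_i)/w(e_i)$, so
$$
|\det P|\prod_i\sqrt{\eta_i}=\prod_i N(e_i)\le1. \tag{3}
$$
For each $i$ with $\eta_i>\frac12$, precompose $P$ with the reflection $s_i\mapsto1-s_i$. This only decreases the left side of (3), and the resulting map is admissible in the definition of $U$. Hence $U(y,D)\le1$.

**The ellipsoid.** Put
$$
c=\frac y2,\qquad b=\frac1{\sqrt{d(d+1)}},\qquad A=\big(b^2I+cc^{\mathsf T}\big)^{1/2},\qquad Ev=c+Av.
$$
By (2) and (1), $b^2|u|^2\le (h(u)-2c\cdot u)\,h(u)$. Completing the square gives
$$
|Au|^2=b^2|u|^2+(c\cdot u)^2\le\big(h(u)-c\cdot u\big)^2 .
$$
Since $c\in D$, we have $h(u)-c\cdot u\ge0$, and so $c\cdot u+|Au|\le h(u)$ for all $u$. The left side is the support function of $EB$. Therefore $EB\subset D$.

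The matrix $A$ acts as multiplication by $a=\sqrt{b^2+|c|^2}$ on multiples of $c$, and by $b$ on $c^\perp$. Thus $\det A=ab^{d-1}$, also when $c=0$. A point $z$ of the segment $[0,y]$ has the form $c+sc$ with $|s|\le1$, so $1-|E^{-1}z|^2\ge1-|c|^2/a^2=b^2/a^2$. Consequently
$$
z\in EB\subset D\quad\text{and}\quad|\det E|\,\big(1-|E^{-1}z|^2\big)^{1/2}\ge b^d\qquad\text{for all }z\in[0,y]. \tag{4}
$$
Take $z=y$ and use $1-r\ge(1-r^2)/2$. Together with the bound from the box, this gives
$$
L(y,D)\ge b^d/\sqrt2,\qquad U(y,D)\le1, \tag{5}
$$
which proves Theorem 1. $\square$

## 3. Proof of Theorem 2

We use the standard estimates for the ball and the cube, valid for all $n\ge1$ and proved in the Appendix:
$$
\lambda_n(z,B)\gtrsim n^{-d}\sqrt{1-|z|^2}\quad(z\in B),\qquad
\lambda_n(\xi,S)\lesssim n^{-d}\prod_i\Big(\sqrt{\xi_i}+\frac1n\Big)\quad(\xi\in S). \tag{6}
$$
Since $\lambda_n$ increases with the domain, they imply that for every invertible affine map $T$,
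$$
n^d\lambda_n(z,D)\gtrsim|\det T|\,\big(1-|T^{-1}z|^2\big)^{1/2}\qquad\text{if }z\in TB\subset D, \tag{7}
$$
$$
n^d\lambda_n(z,D)\lesssim|\det T|\prod_i\Big((T^{-1}z)_i^{1/2}+\frac1n\Big)\qquad\text{if }z\in D\subset TS. \tag{8}
$$
Combine (7) for any map admissible for $L$ with (8) for any map admissible for $U$, and let $n\to\infty$. Since $1-r\le 1-r^2$ on $[0,1]$, we get $L\lesssim U$ at every interior point of $D$.

Now fix $n$ and $x$. Put $\varepsilon=1/(16n^2)$ and $y=\tau_n(x)=tx$. Then
$$
1-\varepsilon\le t\le1,\qquad y\in(1-\varepsilon)D\subset\operatorname{int}D.
$$
Keep the given origin and choose the coordinates of Section 2 for the pair $(D,y)$. This change of variables is linear, so it commutes with $\tau_n$. By (5) and $L\lesssim U$, we have $L(y,D)\approx U(y,D)\approx1$. It remains to show that $\lambda_n(x,D)\approx n^{-d}$.

**Lower bound.** Let $p\in\Pi_n$. Let $M$ and $M_0$ be the maxima of $|p|$ on the segments $[0,x]$ and $[0,y]$, respectively. By (4) and (7), $\lambda_n(z,D)\gtrsim n^{-d}$ for all $z\in[0,y]$, so $M_0^2\lesssim n^d\int_Dp^2$. Markov's inequality for $s\mapsto p(sx)$ gives
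$$
M\le M_0+2n^2(1-t)M\le M_0+M/8. \tag{9}
$$
Hence $p(x)^2\le M^2\lesssim n^d\int_Dp^2$, that is, $\lambda_n(x,D)\gtrsim n^{-d}$.

**Upper bound.** Let $\xi=P^{-1}x$ and, as before, $\eta=P^{-1}y$. Since $y\in(1-\varepsilon)D$, we have $y_i\le(1-\varepsilon)h(e_i)$. Together with (1) and $h\ge0$, this gives
$$
\eta_i\ge\frac{\varepsilon\,h(e_i)}{w(e_i)}\ge\frac1{16(d+1)n^2},
\qquad
t\,\xi_i=\frac{t\,h(e_i)-y_i}{w(e_i)}\le\eta_i .
$$
As $t\ge15/16$, it follows that $\sqrt{\xi_i}+1/n\lesssim\sqrt{\eta_i}$. By (8) and (3),
$$
n^d\lambda_n(x,D)\lesssim|\det P|\prod_i\sqrt{\eta_i}\le1 .
$$
This proves Theorem 2. $\square$

**Remark.** The proof of the lower bound also applies to $p\in\Pi_{2n}$, with the same $y$ and with $M/2$ in place of $M/8$ in (9). Thus $\lambda_{2n}(x,D)\gtrsim n^{-d}\gtrsim\lambda_n(x,D)$ in the chosen coordinates. Since $\lambda_{2n}\le\lambda_n$ and their ratio is affine invariant,
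$$
\lambda_{2n}(x,D)\approx\lambda_n(x,D)
$$
for every convex body $D\subset\mathbb R^d$, every $x\in D$ and every $n\ge1$. This extends [P21, Corollary 3.5] to all dimensions. By [P21, Proposition 4.2], which rests on Tchakaloff's theorem and a lemma of Bos and Vianello, this property implies that $D$ has optimal polynomial meshes. So the argument also gives another proof of the existence result of [DaP].

## Appendix. The ball and the cube

The estimates (6) are not new; compare [P17, (2.3)] and [DiP, Theorem 6.3]. We include proofs by standard methods to keep the paper self-contained.

**The ball.** Let $\Sigma=\{(z,s)\in\mathbb R^d\times\mathbb R:|z|^2+s^2=1\}$, with normalized surface measure $\sigma$. Let $V$ be the space of restrictions to $\Sigma$ of polynomials of degree at most $2n+1$. Every element of $V$ has the form $p_1(z)+s\,p_2(z)$ with $p_1,p_2\in\Pi_{2n+1}$, so $\dim V\lesssim n^d$.

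For an orthonormal basis $(Y_j)$ of $V\subset L^2(\sigma)$, the sum $\sum_jY_j^2$ does not depend on the basis. It is therefore rotation invariant, and so equals the constant $\dim V$. By the Cauchy–Schwarz inequality, every $f\in V$ satisfies
$$
\|f\|_\infty^2\le\dim V\,\|f\|_2^2\le\dim V\,\|f\|_\infty\|f\|_1 .
$$
Hence $\|f\|_\infty\lesssim n^d\|f\|_1$.

Apply this to $f(z,s)=s\,p(z)^2$ with $p\in\Pi_n$. On each of the hemispheres $s>0$ and $s<0$, the measure $|s|\,d\sigma$ is a constant multiple of $dz$. Therefore
$$
\sqrt{1-|z|^2}\;p(z)^2\lesssim n^d\int_Bp^2\qquad(z\in B),
$$
which is the first estimate in (6).

**The cube.** Let $m=\lfloor n/d\rfloor+1$, so that $m\ge n/d$ and $d(m-1)\le n$. The normalized Fejér kernel
$$
F(\psi)=\Big(\frac{\sin(m\psi/2)}{m\sin(\psi/2)}\Big)^2
$$
is an even trigonometric polynomial of degree $m-1$. It satisfies $F(0)=1$ and $0\le F(\psi)\le\min\{1,\pi^2/(m\psi)^2\}$ for $|\psi|\le\pi$.

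Given $r\in[0,1]$, write $r=\sin^2(\theta/2)$ with $\theta\in[0,\pi]$. The function $F(\varphi-\theta)+F(\varphi+\theta)$ is even in $\varphi$, so it equals $q_r(\sin^2(\varphi/2))$ for an algebraic polynomial $q_r$ of degree at most $m-1$. We have $q_r(r)\ge1$. Since $\sin\theta\le2\sqrt r$,
$$
\begin{aligned}
\int_0^1q_r^2
&\le\int_0^\pi\big(F(\varphi-\theta)^2+F(\varphi+\theta)^2\big)\sin\varphi\,d\varphi
=\int_{-\pi}^{\pi}F(\psi)^2\,|\sin(\theta+\psi)|\,d\psi\\
&\le\int_{-\pi}^{\pi}F(\psi)^2\big(2\sqrt r+|\psi|\big)\,d\psi
\lesssim\frac{\sqrt r}{m}+\frac1{m^2}
\lesssim\frac1n\Big(\sqrt r+\frac1n\Big).
\end{aligned}
$$
For $\xi\in S$, the polynomial $p(s)=\prod_iq_{\xi_i}(s_i)$ lies in $\Pi_n$ and satisfies $p(\xi)\ge1$. Hence $\lambda_n(\xi,S)\le\prod_i\int_0^1q_{\xi_i}^2$, which gives the second estimate in (6). $\square$
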